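# Generalized Synchronization of Nearly Identical Chaotic Systems: the Exact Mismatch Exponent in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how nearly identical the chaotic systems of a large network must be in order to stay synchronized. We first prove a Master Stability Function (MSF) criterion for stable generalized synchronization of the full nonlinear network, with constants independent of the number $N$ of nodes. Although the network is undirected, the criterion involves the MSF on an ellipse in the complex plane. We then show that it is sharp for nearly Ramanujan networks, which include random regular networks. For these networks the largest mismatch per node that keeps every node near the mean field, however the mismatch is placed, is $N^{-s_*+o(1)}$. The exponent $s_*\in(0,1/2)$ is the zero of a convex function computed from the MSF. The perturbative MSF for nearly identical systems detects no such limit. Finally we show that no rewiring at bounded degree gives a tolerance independent of $N$.

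## 1 Introduction

Coupled chaotic systems with unequal parameters cannot in general synchronize completely. They can show *generalized synchronization* (GS), in which their states are tied by a functional relation [1,2]. For identical systems, stability is decided by the MSF of Pecora and Carroll [3]. Acharyya and Amritkar [4,5] extended the MSF to nearly identical systems by first order perturbation theory and used it to optimize networks. Later work added second order terms [6] and studied larger mismatches, which can even improve stability [7–9].

The perturbative MSF presupposes that every node stays near one common trajectory. Linearized theories estimate the mean square deviation from that trajectory [10–12]. Pereira *et al.* [13] proved nonlinear persistence at strong coupling. Their bound for the average error is independent of $N$, but their bound for individual nodes depends on the network. Passing from a mean square bound to a single node costs a factor $\sqrt N$, so that route guarantees only a mismatch of order $N^{-1/2}$. The test of Refs. [4,5], in contrast, accepts a mismatch independent of $N$.

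In this paper we show that the true tolerance lies strictly between these two orders. For nearly Ramanujan networks of degree $d=q+1$ and coupling constant $\varepsilon$ we prove that it is

$$
\delta_c=N^{-s_*+o(1)},\qquad\text{where}\qquad
\max_\theta\ \Lambda\Big(\varepsilon\big(q^{1-s_*}e^{i\theta}+q^{s_*}e^{-i\theta}-d\big)\Big)=0 .
$$

Here $\Lambda$ is the MSF taken uniformly over the attractor. Both the upper and the lower bound concern the nonlinear equations with constant parameters, and no hyperbolicity is assumed.

## 2 Generalized synchronization in networks of nearly identical systems

We consider the network

$$
\dot x^i=f(x^i,r^i)+\varepsilon\sum_{j=1}^N g_{ij}h(x^j),\qquad i=1,\dots,N, \tag{1}
$$

where $x^i\in\mathbb R^m$ and $\varepsilon>0$. The constant $r^i\in\mathbb R^k$ is the deviation of the parameters of node $i$ from their nominal value. The network is connected and each node has at most $d$ neighbors. The coupling matrix $G=[g_{ij}]$ has zero row sums, and $g_{ij}=g_{ji}\in[0,1]$ for $i\ne j$.

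The functions $f,h$ are $C^2$. The isolated system $\dot x=f(x,0)$ has flow $\varphi_t$ and a compact, invariant, asymptotically stable set $\mathcal A$. Our statements concern motion near $\mathcal A$ with small $r^i$, so after a cutoff we may take the first and second derivatives of $f,h$ to be bounded.

We write $Df=D_xf(\cdot,0)$, $b=D_rf(\cdot,0)$ and $\|z\|_p=(\sum_i|z^i|^p)^{1/p}$, with the maximum for $p=\infty$. Matrices of size $N$ act on the node index. The letters $C,c$ denote positive constants that do not depend on $N$.

### 2.1 Mean field and auxiliary system

Let $\bar x=N^{-1}\sum_ix^i$ and $z^i=x^i-\bar x$. Let $Q$ be the projection that subtracts the mean over the nodes. Taylor's formula turns Eq. (1) into the exact equations

$$
\dot{\bar x}=f(\bar x,0)+F,\qquad |F|\le C\Big(|\bar r|+\frac1N\sum_i\big(|z^i|^2+|r^i|^2\big)\Big), \tag{2}
$$

$$
\dot z=J(\bar x)z+b(\bar x)Qr+\mathcal N(\bar x,z,r),\qquad J(u)=I\otimes Df(u)+\varepsilon G\otimes Dh(u). \tag{3}
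$$

The term $\mathcal N$ is $Q$ applied to the Taylor remainders of $f$, plus $\varepsilon G$ applied to those of $h$. Since $\|Q\|_p\le2$ and $\|G\|_p\le2d$,

$$
\begin{aligned}
\|\mathcal N\|_p&\le C\,\big\||z|^2+|r|^2\big\|_p,\\
\|\mathcal N(\bar x,z,r)-\mathcal N(\bar x,z',r)\|_p&\le C\big(\|z\|_\infty+\|z'\|_\infty+\|r\|_\infty\big)\|z-z'\|_p ,
\end{aligned}\tag{4}
$$

where the squares are taken node by node.

We regard Eq. (3) as a response system driven by the mean field and use the auxiliary system approach [2]. The network is in *stable GS* if every small zero-mean copy $z'$, driven by the same $\bar x$ from any starting time, approaches $z$ uniformly and exponentially. Starting $z'$ from zero at time $t-\tau$ then shows that each $x^i(t)$ is a function of the mean field on $[t-\tau,t]$, up to an error exponentially small in $\tau$.

Now fix a small accuracy $\rho>0$. The **mismatch tolerance** $\delta_c$ is the supremum of the $\delta\in[0,\rho]$ with the following property. Whenever $\|r\|_\infty\le\delta$ and all nodes start at a common point within distance $\delta$ of $\mathcal A$, we have $\|z(t)\|_\infty\le\rho$ for all $t\ge0$.

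### 2.2 Lyapunov exponents

For $\alpha\in\mathbb C$ and $x\in\mathcal A$, let $\Phi_\alpha(t;x)$ be the fundamental matrix of the master stability equation, and define the MSF by

$$
\dot\xi=[Df(\varphi_tx)+\alpha Dh(\varphi_tx)]\xi,\qquad
\Lambda(\alpha)=\lim_{t\to\infty}\frac1t\ln\max_{x\in\mathcal A}\|\Phi_\alpha(t;x)\|. \tag{5}
$$

The maximum is taken because one transversely unstable orbit in $\mathcal A$ can produce bursts under small mismatch [10]. For an ergodic invariant measure $\nu$ on $\mathcal A$, let $\lambda_\nu(\alpha)$ be the largest Lyapunov exponent of Eq. (5). We use three standard facts.

**(F1)** The functions $\Lambda$ and $\lambda_\nu$ are finite and subharmonic, and hence upper semicontinuous. Indeed $\Phi_\alpha$ is entire in $\alpha$, so along $t=2^n$ both are decreasing limits of continuous subharmonic functions.

**(F2)** $\Lambda(\alpha)=\sup_\nu\lambda_\nu(\alpha)$ [14].

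**(F3)** For each $\alpha$, $\nu$-almost every $x$ is *regular*, by the Oseledets theorem [15]. This gives a basis of solutions $y_l$ of Eq. (5), and a dual basis of row solutions $\psi_l$ of the adjoint equation, such that $t^{-1}\ln|y_l|\to\chi_l$ and $t^{-1}\ln|\psi_l|\to-\chi_l$. Moreover $\max_l\chi_l=\lambda_\nu(\alpha)$.

In Sections 4 and 5 we make two further assumptions. They say that the isolated system has an unstable direction and that the parameter acts on it effectively.

**(A)** $\Lambda_0:=\Lambda(0)>0$.

**(B)** For each $x\in\mathcal A$, the columns of the matrices $\Phi_0(t;x)^{-1}b(\varphi_tx)$, $t\ge0$, span $\mathbb R^m$.

Condition (B) is the usual controllability condition, and one scalar parameter can satisfy it. Take the Rössler field $(-\omega x_2-x_3,\ \omega x_1+a_rx_2,\ b_r+x_3(x_1-c_r))$ with $\omega b_r\ne0$ and mismatch in $a_r$. Its solutions are analytic, and neither $x_2$ nor $x_3$ vanishes identically. An adjoint solution with $\psi b\equiv0$ therefore has second component zero. The adjoint equations then force the first component to vanish, and after it the third. So (B) holds.

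## 3 Master Stability Function for networks of any size

In this section we derive a sufficient condition for stable GS whose constants do not involve $N$.

### 3.1 Stability of generalized synchronization

Let $\mathcal R(\alpha)=(\alpha-\varepsilon G)^{-1}Q$, where the inverse is taken on zero-mean vectors. Let $2\le p\le\infty$. Suppose that a smooth closed curve $\Gamma$ winds once around every nonzero eigenvalue of $\varepsilon G$ and that

$$
\Lambda(\alpha)<0,\qquad\|\mathcal R(\alpha)\|_p\le K\qquad(\alpha\in\Gamma). \tag{6}
$$

Resolvent conditions of this kind are standard in the theory of pseudospectra [16]. Fish and Bollt [17] applied pseudospectra to synchronization with non-normal Laplacians. Our $G$ is symmetric, so all the effects below come from taking $p\ne2$.

The open sets $\{\alpha:\max_x\|\Phi_\alpha(2^n;x)\|<1/4\}$ increase with $n$ and cover $\Gamma$. Hence one time $\tau=2^n$ works on all of $\Gamma$.

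Consider a path $u$ with $\operatorname{dist}(u(0),\mathcal A)\le\eta$ and $|\dot u-f(u,0)|\le\eta$. For small $\eta$ it stays in any prescribed neighborhood of $\mathcal A$, because asymptotic stability implies stability under persistent perturbations [18]. By Gronwall's inequality, each piece of $u$ of duration $\tau$ is then uniformly close to an orbit in $\mathcal A$. So the propagator $\Phi^u_\alpha$ of Eq. (5) along $u$ satisfies $\|\Phi^u_\alpha(t+\tau,t)\|\le1/2$ on $\Gamma$.

Let $\mathcal U(t,t')$ be the propagator of $\dot z=J(u)z$ on zero-mean vectors. Cauchy's formula, applied on each eigenvector of $G$, gives

$$
\mathcal U(t,t')=\frac1{2\pi i}\oint_\Gamma\mathcal R(\alpha)\otimes\Phi^u_\alpha(t,t')\,d\alpha,
\qquad\text{so}\qquad \|\mathcal U(t,t')\|_p\le Ce^{-2\kappa(t-t')} \tag{7}
$$

for $t\ge t'$ and some $\kappa>0$.

Now let $\operatorname{dist}(\bar x(0),\mathcal A)$ and $\|r\|_\infty$ be at most a small constant $\rho_1$. As long as $\|z\|_\infty\le\rho_1$, Eq. (2) gives $|F|\le\eta$, so Eq. (7) applies with $u=\bar x$. Also $\|\mathcal N\|_p\le C(\rho_1\|z\|_p+\|r\|_p)$ by Eq. (4). For small $\rho_1$, variation of constants and Gronwall's inequality yield

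$$
\|z(t)\|_p\le C\big(e^{-\kappa t}\|z(0)\|_p+\|r\|_p\big)\qquad\text{as long as }\|z\|_\infty\le\rho_1 . \tag{8}
$$

If $\|z(0)\|_p$ and $\|r\|_p$ are small enough, the right side stays below $\rho_1/2$. Since $\|z\|_\infty\le\|z\|_p$, Eq. (8) then holds for all time. The same argument keeps a small auxiliary solution $z'$ below $\rho_1$. The second line of Eq. (4) and Gronwall's inequality give

$$
\|z(t)-z'(t)\|_p\le Ce^{-\kappa(t-t')}\|z(t')-z'(t')\|_p .
$$

We have proved the following criterion.

**Theorem 1.** *Under condition (6) there are $\delta_0,C,\kappa>0$, depending only on $f,h,\mathcal A,\varepsilon,d,\Gamma,K$, with the following property. If $\|r\|_p$, $\|z(0)\|_p$ and $\operatorname{dist}(\bar x(0),\mathcal A)$ are at most $\delta_0$, then the network is in stable GS and the bound (8) holds for all $t\ge0$. In particular $\delta_c\ge c\rho N^{-1/p}$ for $\rho\le1$.*

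### 3.2 Master stability ellipses

We next verify condition (6) with $K$ independent of $N$. For real $\alpha_c$ and $\beta>0$ put

$$
X=\frac{\varepsilon G-\alpha_c}{2\beta},\qquad \alpha=\alpha_c+\beta(\zeta+\zeta^{-1}),\qquad0<|\zeta|<1 .
$$

Circles in $\zeta$ correspond to ellipses with foci $\alpha_c\pm2\beta$. Let $U_j$ be the Chebyshev polynomials of the second kind. Their generating function gives

$$
\mathcal R(\alpha)=\frac\zeta\beta(1-2\zeta X+\zeta^2)^{-1}Q=\frac1\beta\sum_{j\ge0}\zeta^{j+1}U_j(X)Q. \tag{9}
$$

Suppose that $\|U_j(X)Q\|_2\le(j+1)B_2^j$ and $\|U_j(X)\|_\infty\le(j+1)B_\infty^j$. The Riesz–Thorin theorem gives $\|U_j(X)Q\|_p\le2(j+1)B_p^j$, where $B_p=B_2^{2/p}B_\infty^{1-2/p}$. So an ellipse with $|\zeta|B_p<1$ encloses all the nonzero eigenvalues, and on it

$$
\|\mathcal R(\alpha)\|_p\le\frac{2}{\beta(1-|\zeta|B_p)^2}. \tag{10}
$$

Suppose the nonzero eigenvalues of $\varepsilon G$ lie in $I=[\alpha_c-2\beta,\alpha_c+2\beta]$. Then we may take $B_2=1$. The recurrence $U_{j+1}=2XU_j-U_{j-1}$ allows $B_\infty=1+(2\varepsilon d+|\alpha_c|)/\beta$. If $\Lambda<0$ on $I$, then by (F1) also $\Lambda<0$ on a thin ellipse around $I$. On that ellipse Eq. (10) applies for all $p$ close enough to 2.

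**Corollary 1.** *Let $\Lambda<0$ on a compact interval $I$. There is $p>2$ such that Theorem 1 holds, with common constants, for all networks of degree at most $d$ for which the nonzero eigenvalues of $\varepsilon G$ lie in $I$.*

Thus every such family, regular or not, tolerates more than $N^{-1/2}$ by a power of $N$.

## 4 Mismatch tolerance of Ramanujan networks

In this section we find the exact exponent. We fix $d=q+1\ge3$ and take a sequence of $d$-regular graphs with $N\to\infty$, adjacency matrices $A$ and $G=A-dI$. The sequence is *nearly Ramanujan* if all eigenvalues of $A$ on zero-mean vectors have modulus at most $2\sqrt q+o(1)$. By Friedman's theorem [19], uniformly random $d$-regular graphs satisfy this bound with probability tending to one.

### 4.1 The exponent

Take $\alpha_c=-\varepsilon d$ and $\beta=\varepsilon\sqrt q$, so that $X=A/(2\sqrt q)$. The circle $|\zeta|=q^{s-1/2}$ becomes the ellipse $E_s$ below, and we define

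$$
E_s=\big\{\varepsilon(q^{1-s}e^{i\theta}+q^se^{-i\theta}-d):\theta\in\mathbb R\big\},\qquad M(s)=\max_{\alpha\in E_s}\Lambda(\alpha). \tag{11}
$$

For $s=1/p$ this ellipse bounds the $\ell^p$ spectrum of $\varepsilon G$ on the infinite regular tree. This is classical, and Kamber [20] develops the corresponding $\ell^p$ theory of finite expanders.

The set $E_{1/2}$ is the real interval $\varepsilon[-d-2\sqrt q,\,-d+2\sqrt q]$. We assume the usual MSF condition on it, namely $M(1/2)<0$.

The maximum of a subharmonic function on a circle is convex in the logarithm of the radius. So $M$ is finite and convex on $\mathbb R$. Since $0\in E_0$, assumption (A) gives $M(0)>0$. Hence $M$ has exactly one zero $s_*$ in $(0,1/2)$. It is positive on $[0,s_*)$ and negative on $(s_*,1/2]$.

The entries of $q^{j/2}U_j(X)$ count the non-backtracking walks of lengths $j,j-2,\dots$ [21], so they are nonnegative. Therefore

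$$
\|U_j(X)\|_\infty=U_j\big(d/(2\sqrt q)\big)\le(j+1)q^{j/2}.
$$

Thus $B_\infty=\sqrt q$, while the spectral assumption gives $B_2=1+o(1)$. On $E_s$ we have $|\zeta|B_p=(1+o(1))q^{s-1/p}$. Choosing $\Gamma=E_s$ with $s_*<s<1/p$, we obtain for large $N$:

$$
\text{condition (6) holds with }\Gamma,K\text{ independent of }N\text{ whenever }2\le p<1/s_*. \tag{12}
$$

Theorem 1 now gives $\delta_c\ge N^{-s_*-o(1)}$.

The following picture suggests that this bound is sharp. A radial eigenfunction of the tree with eigenvalue on $E_s$ decays like $q^{-sj}$ at distance $j$. At the typical distance $\log_qN$ its size is $N^{-s}$. If the mode is unstable, a forcing of that size at distant nodes should produce a disturbance of order one at the center. The effect is related to convective instability in chains of oscillators [22]. The next three subsections prove the matching upper bound.

### 4.2 Growth of the resolvent

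Let $0<s<1/2$, and let $S$ be a fixed set of positive outer area in the open region bounded by $E_s$. Choose a node $v$ in each graph. We show that, for all large $N$,

$$
\sum_i|\mathcal R(\alpha)_{vi}|\ge N^s\qquad\text{for some }\alpha\in S. \tag{13}
$$

After passing to a subset, $S$ corresponds to a set of positive outer area in an annulus $q^{s'-1/2}\le|\zeta|\le R_0<1$ with $s'>s$. On constant vectors, $1-2\zeta X+\zeta^2=(1-\sqrt q\,\zeta)(1-\zeta/\sqrt q)$. We remove the resulting pole by defining

$$
H_i(\zeta)=(1-\sqrt q\,\zeta)\big[(1-2\zeta X+\zeta^2)^{-1}\big]_{vi}
=\frac1{N(1-\zeta/\sqrt q)}+\frac{\beta(1-\sqrt q\,\zeta)}\zeta\,\mathcal R(\alpha)_{vi}. \tag{14}
$$

Fix $R\in(q^{-1/2},1)$. For large $N$, the spectral assumption shows that the $H_i$ are holomorphic on $|\zeta|\le R$ and that $\sum_i|H_i|^2\le C_R$ there.

Let $j_i$ be the graph distance from $v$ to $i$. Then $U_j(X)_{vi}=0$ for $j<j_i$, and $U_{j_i}(X)_{vi}=q^{-j_i/2}(A^{j_i})_{vi}\ge q^{-j_i/2}$. So $H_i/\zeta^{j_i}$ is holomorphic, and its value at $0$ is at least $q^{-j_i/2}$. Put

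$$
V(\zeta)=\frac1{N\ln N}\sum_i\ln\bigg|\frac{\sqrt N\,H_i(\zeta)}{\zeta^{j_i}}\bigg|,\qquad \mu=\frac1{N\ln N}\sum_ij_i .
$$

The function $V$ is subharmonic and satisfies

$$
V(0)\ge\frac{1-\mu\ln q}2,\qquad V(q^{-1/2})\ge\frac{\mu\ln q-1}2,\qquad
\max_{|\zeta|\le R}V\le\mu\ln\frac1R+\frac{\ln C_R}{2\ln N}.
$$

The second inequality uses $H_i(q^{-1/2})\ge1/N$, which follows from Eq. (14). The third follows on $|\zeta|=R$ from concavity of the logarithm, and inside the disc from the maximum principle.

Together they give $|\mu\ln q-1|\le2\mu\ln(1/R)+o(1)$. Since $R$ may be arbitrarily close to 1, we get $\mu\ln q\to1$. This agrees with the known typical distance in Ramanujan graphs [23].

It follows that $V(0)\ge-o(1)$ and $\max_{|\zeta|\le R_0}V\le o(1)$. The sub-mean value inequality then forces $\int_{|\zeta|\le R_0}|V|\to0$. Hence $S$ contains a point at which $V\ge-o(1)$. At that point the inequality of arithmetic and geometric means gives

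$$
\sum_i|H_i(\zeta)|\ge N^{1/2+V(\zeta)+\mu\ln|\zeta|}\ge N^{s'-o(1)}.
$$

Together with Eq. (14), this proves Eq. (13).

### 4.3 Amplification of a constant mismatch

For $x\in\mathcal A$ and a mismatch with $\bar r=0$, the linear response $w$ is the solution of

$$
\dot w=J(\varphi_tx)w+b(\varphi_tx)r,\qquad w(0)=0. \tag{15}
$$

Let $0<s<s_*$. We find a point $x\in\mathcal A$, regular for $\alpha=0$, and a constant $C_0$ such that for every large $N$ some $r$ satisfies

$$
\bar r=0,\qquad\|r\|_\infty\le1,\qquad W:=\max_{0\le t\le T}\|w(t)\|_\infty\ge N^s,\qquad T=C_0\ln N. \tag{16}
$$

Choose $s<s'<s''<s_*$ and $\alpha_0\in E_{s''}$ with $\Lambda(\alpha_0)>0$. By (F2) there is $\nu$ with $\lambda_\nu(\alpha_0)>0$. By the sub-mean value inequality, $\lambda_\nu>0$ on a set of positive area inside $E_{s'}$. By (F3) and Fubini's theorem, one point $x$ satisfies the conclusion of (F3) for $\alpha=0$ and for almost every $\alpha$. So, for a set of $\alpha$ of positive area inside $E_{s'}$, the adjoint equation has a nonzero exponentially decaying solution $\psi_\alpha(t)=\psi_\alpha(0)\Phi_\alpha(t;x)^{-1}$.

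By (B), some $m$ columns of the matrices $\Phi_\alpha(t;x)^{-1}b(\varphi_tx)$ have a nonzero determinant at $\alpha=0$. This determinant is entire in $\alpha$, and we discard its countably many zeros. For the remaining $\alpha$ we have $\psi_\alpha b\not\equiv0$. Hence $\int_{t_0}^\infty\psi_\alpha b\,\hat e\,dt\ne0$ for some rational $t_0\ge0$ and some coordinate vector $\hat e\in\mathbb R^k$.

There are only countably many choices of $t_0$, $\hat e$ and integer constants $C,C_0$. So we may fix them, replace $x$ by $\varphi_{t_0}x$, and normalize $\psi_\alpha$ to obtain

$$
\int_0^\infty\psi_\alpha(t)\,b(\varphi_tx)\,\hat e\,dt=1,\qquad|\psi_\alpha(t)|\le Ce^{-t/C_0} \tag{17}
$$

for all $\alpha$ in a set $S$ of positive outer area. The shifted point is still regular, and none of these choices depends on $N$.

By Eq. (13) there is $\alpha\in S$ for which row $v$ of $\mathcal R(\alpha)$, denoted by $\ell$, has $\|\ell\|_1\ge N^{s'}$. Let $\sigma_i=\pm1$ be the signs of the real parts of the $\ell_i$, or of their imaginary parts, chosen so that $\Theta=\frac12\sum_i\ell_i\sigma_i$ satisfies $|\Theta|\ge\|\ell\|_1/4$. Set $r^i=\frac12(Q\sigma)_i\,\hat e$. Then $\bar r=0$ and $\|r\|_\infty\le1$.

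We have $\ell Q=\ell$, and $\ell(\alpha-\varepsilon G)$ is row $v$ of $Q$. Since $w$ has zero mean, the vector $\xi=\sum_i\ell_iw^i$ obeys

$$
\dot\xi=(Df+\alpha Dh)\xi-Dh\,w^v+\Theta\,b\,\hat e,\qquad\xi(0)=0 .
$$

Multiplying by $\psi_\alpha$ and integrating gives

$$
\Theta\int_0^T\psi_\alpha b\,\hat e\,dt=\psi_\alpha(T)\xi(T)+\int_0^T\psi_\alpha\,Dh\,w^v\,dt .
$$

By Eq. (17), the integral on the left is $1+O(1/N)$ and $|\psi_\alpha(T)|\le C/N$. Hence $\|\ell\|_1\le CW(1+\|\ell\|_1/N)$. This gives $W\ge cN^{s'}$, which proves Eq. (16).

### 4.4 Loss of synchrony in the nonlinear network

It remains to show that the nonlinear terms cannot stop the amplification before it reaches a fixed size. We compare level sets, in the manner of the good-$\lambda$ inequalities of Burkholder and Gundy [24].

Fix exponents $p,P$ with

$$
2<p<1/s_*<P<2p .
$$

Let $\rho\le\min(\rho_1,1/2)$, where $\rho_1$ is the constant in Eq. (8) for this $p$. Let $1/(2p)<a<s_*$ and $\delta=N^{-a}$. We suppose that $\delta_c>\delta$ for infinitely many $N$ and derive a contradiction.

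*Choice of amplitude.* Since $P(s_*-a)>1-a/s_*$, we can choose $s\in(a,s_*)$ and $p_1\in(2,1/s_*)$ with $P(s-a)>1-ap_1$. Take $x,T,r$ from Eq. (16) and multiply $r$ by $\delta$. Let the quantity

$$
\lambda^P\,\#\{i:|w^i(t)|\ge\lambda\},\qquad\lambda>0,\quad 0\le t\le T,
$$

have its maximum $Y$ at $(\lambda_1,t_1)$, and let $n\ge1$ be the number of nodes counted there. The maximum exists because the ordered values of $|w^i(t)|$ are continuous in $t$.

By Eq. (16), $Y\ge N^{P(s-a)}$. If $\lambda_1\le1$, then Eqs. (7) and (12) with exponent $p_1$ would give

$$
Y\le\|w(t_1)\|_{p_1}^{p_1}\le CN^{1-ap_1},
$$

which is impossible for large $N$. So $\lambda_1>1\ge2\rho$.

We multiply $r$ by the further factor $2\rho/\lambda_1<1$. Then $\|r\|_\infty\le\delta$ still holds. The new response has $n$ nodes with $|w^i(t_1)|\ge2\rho$. At every $t\le T$ it has at most $n(2\rho/\lambda)^P$ nodes with $|w^i(t)|\ge\lambda$. Since $P<2p$,

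$$
\sum_i\min(|w^i(t)|,\rho)^{2p}\le\int_0^\rho2p\,\lambda^{2p-1}\,n\Big(\frac{2\rho}\lambda\Big)^Pd\lambda\le Cn\rho^{2p}. \tag{18}
$$

*Choice of initial point.* Start all nodes at a point $x_0$ with $|x_0-x|\le\delta$. Our supposition gives $\|z\|_\infty\le\rho$ for all time, so Eq. (8) gives $\|z\|_p\le C\delta N^{1/p}$. Since $p>2$ and $\bar r=0$, Hölder's inequality shows that the forcing $F=F_{x_0}(t)$ in Eq. (2) satisfies $|F_{x_0}|\le C\delta^2$. It is continuous in $(x_0,t)$.

With the bases of (F3) at $\alpha=0$, the operator

$$
(\mathcal GF)(t)=\sum_{\chi_l\le0}y_l(t)\int_0^t\psi_lF\,dt'-\sum_{\chi_l>0}y_l(t)\int_t^T\psi_lF\,dt'
$$

gives a solution of $\dot y=Df(\varphi_tx)y+F$. Each kernel is bounded by $e^{\chi_l(t-t')+o(T)}\le e^{o(T)}$. So $\mathcal G$ has norm $N^{o(1)}$ on $C([0,T],\mathbb R^m)$. The map

$$
y\mapsto\mathcal G\big[F_{x+y(0)}+f(\varphi_tx+y,0)-f(\varphi_tx,0)-Df(\varphi_tx)y\big]
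$$

therefore sends the closed ball of radius $\delta$ into itself, because $N^{o(1)}\delta^2\le\delta$. It is continuous and has equicontinuous image. By Schauder's theorem it has a fixed point $y$.

Choose $x_0=x+y(0)$. Both $\varphi_tx+y$ and $\bar x$ solve $\dot u=f(u,0)+F_{x_0}(t)$ with $u(0)=x_0$, so they coincide. Thus $|\bar x(t)-\varphi_tx|\le\delta$ on $[0,T]$.

*Comparison with the linear response.* Let $Z=\max_{t\le T}\|z-w\|_p$. Subtract Eq. (15) from Eq. (3). Replacing $\bar x$ by $\varphi_tx$ in $J$ and $b$ produces an error of norm at most $C\delta(\|z\|_p+\|r\|_p)\le C\delta^2N^{1/p}$. The term $|r|^2$ in Eq. (4) obeys the same bound. Since $|z^i|\le\rho$, we also have

$$
|z^i|^2\le2\min(|w^i|,\rho)^2+2\rho\,|z^i-w^i| .
$$

Equations (4), (7) and (18) therefore give

$$
Z\le C_1\big(\delta^2N^{1/p}+\rho^2n^{1/p}+\rho Z\big),
$$

where $C_1$ does not depend on $\rho$, $a$ or $N$.

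At time $t_1$, however, $n$ nodes have $|w^i|\ge2\rho$ and $|z^i|\le\rho$. So $Z\ge\rho n^{1/p}$. If $\rho\le1/(4C_1)$, the last two terms on the right side are together at most $Z/2$. We conclude that

$$
\rho\le Z\le2C_1N^{1/p-2a}\to0 ,
$$

which is a contradiction. Hence $\delta_c\le N^{-a}$ for all large $N$. Letting $a\uparrow s_*$ and using Section 4.1, we obtain the main result.

**Theorem 2.** *Assume (A), (B) and $M(1/2)<0$, and let $s_*\in(0,1/2)$ be the zero of $M$. There is $\rho_0>0$ such that for every fixed $\rho\in(0,\rho_0]$ and every nearly Ramanujan sequence of degree $d$,*

$$
\boxed{\ \delta_c=N^{-s_*+o(1)}.\ }
$$

*For uniformly random $d$-regular networks, $-\ln\delta_c/\ln N\to s_*$ in probability.*

The ellipse test is therefore also necessary, apart from the boundary case. Let $2\le p\le\infty$.

- If $M(1/p)<0$, then by Eq. (12) Theorem 1 holds with constants independent of $N$.
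- If $M(1/p)>0$, choose $a\in(1/p,s_*)$. Theorem 2 supplies mismatches with $\|r\|_p\le N^{1/p-a}\to0$, and synchronized initial states tending to $\mathcal A$, for which $\|z\|_\infty$ exceeds $\rho_0$. So no such constants exist.

### 4.5 Example and comparison with the perturbative MSF

As an example take $h(x)=x$ and any node dynamics satisfying (A) and (B). Then $\Lambda(\alpha)=\Lambda_0+\operatorname{Re}\alpha$, and $M(1/2)<0$ reads $\varepsilon(d-2\sqrt q)>\Lambda_0$. Solving $q^s+q^{1-s}=d-\Lambda_0/\varepsilon$ gives

$$
s_*=\log_q\frac{d-\Lambda_0/\varepsilon-\sqrt{(d-\Lambda_0/\varepsilon)^2-4q}}2 . \tag{19}
$$

As $\varepsilon$ increases from the synchronization threshold, $s_*$ decreases through every value in $(0,1/2)$. For $d=17$ the threshold is $\varepsilon=\Lambda_0/9$, and at $\varepsilon=\Lambda_0/7$ the tolerance is $N^{-1/4+o(1)}$.

We now return to general $h$, with one scalar parameter. The test of Refs. [4,5] requires a negative largest Lyapunov exponent for

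$$
\dot\phi=[Df+\alpha_jDh+\Delta_jD_rD_xf]\phi,\qquad\Delta_j=\sum_i(e_j)_i^2\,r^i .
$$

Here the $e_j$ are orthonormal eigenvectors of $\varepsilon G$ with nonzero eigenvalues $\alpha_j$. We have $|\Delta_j|\le\|r\|_\infty$, and uniform exponential stability survives small perturbations. So under the hypotheses of Theorem 2 the test is passed, for all large $N$, by every mismatch below a fixed size.

It is passed in particular by the vanishing, zero-mean mismatches of Section 4.4, which drive a node a fixed distance from the mean field. The expansion behind the test keeps the coefficient $D_rD_xf\,r^i$ and drops the coefficient $D_x^2f\,z^i$. Both are of first order in the mismatch, and by Eq. (16) the deviation $z^i$ can exceed the mismatch by a factor $N^{s_*-o(1)}$.

## 5 Limits on optimized networks

In Refs. [4,5] the links are rewired to improve synchronization. Here we show that no choice of links at bounded degree gives a tolerance independent of $N$. We first separate two isolated systems by a standard instability argument (compare [25]), and then place them at opposite ends of the network.

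By (F2), choose $\nu$ with $\lambda_\nu(0)>0.95\Lambda_0$. As in Section 4.3, (F3) and (B) give a point $x$, a coordinate vector $\hat e$ and an adjoint solution $\psi$ of exponent $-\lambda_\nu(0)$ with $\int_0^\infty\psi b\,\hat e\,dt\ne0$. Let $\Xi$ solve $\dot\Xi=Df(\varphi_tx)\Xi+b\,\hat e$ with $\Xi(0)=0$. Then $\psi\Xi$ has a nonzero limit, so $|\Xi(t)|\ge e^{0.95\Lambda_0t}$ for large $t$.

Put $\gamma=3\Lambda_0/4$. For large $T_0$, let $T$ maximize $|\Xi(t)|e^{-\gamma t}$ on $[0,T_0]$, and set $\delta=4\rho/|\Xi(T)|$. Then

$$
\delta\le4\rho\,e^{-\gamma T-\Lambda_0T_0/5},\qquad\delta|\Xi(t)|\le4\rho\,e^{-\gamma(T-t)}\quad(0\le t\le T). \tag{20}
$$

Let $y$ be the difference between the isolated orbits that start at $x$ with parameters $\delta\hat e$ and $0$. By Eq. (5), $\|\Phi_0(t;\cdot)\|\le Ce^{5\Lambda_0t/4}$ on $\mathcal A$, and $5\Lambda_0/4<2\gamma$. As long as $|y(t)|\le8\rho e^{-\gamma(T-t)}$, variation of constants therefore gives

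$$
|y(t)-\delta\Xi(t)|\le C\rho^2e^{-2\gamma(T-t)} .
$$

If $C\rho\le1$, the assumed bound persists up to time $T$, and $|y(T)|\ge3\rho$.

Now take nodes $v,v'$ whose distance is the diameter $D$ of the network. Give the parameter $\delta\hat e$ to the nodes at distance less than $D/2$ from $v$, and $0$ to the others. Start all nodes at $x$.

Let $m_j(t)$ be the largest deviation from the isolated orbit with parameter $\delta\hat e$, taken over the nodes within distance $j$ of $v$. There is a Lipschitz constant $L$, depending only on $f,h,\varepsilon,d$, such that $m_j(t)\le e^{Lt}$ for all $j$ and

$$
m_j(t)\le L\int_0^tm_{j+1}(t')\,dt'\qquad(j<D/2).
$$

Put $n=\lceil D/2\rceil$ and $T_0=n/(10L)$. Iterating $n$ times gives

$$
m_0(T)\le e^{LT}\frac{(LT)^n}{n!}\le\Big(\frac{e^{1.1}}{10}\Big)^n\le3^{-n}.
$$

In the same way $|x^{v'}(T)-\varphi_Tx|\le3^{-n}$. For large $D$ we get $|x^v(T)-x^{v'}(T)|>2\rho$, and hence $\|z(T)\|_\infty>\rho$. So $\delta_c\le\delta$. Equation (20) and the bound $N\le d^{D+1}$ give the following statement.

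**Theorem 3.** *Assume (A) and (B), and let $\rho$ be small and fixed. Every network of degree at most $d$ and sufficiently large diameter $D$ satisfies*

$$
\delta_c\le e^{-\Lambda_0D/(100L)}\le CN^{-c}.
$$

Rewiring at bounded degree may change the exponent, but it cannot make it zero. For every family covered by Corollary 1, the ratio $-\ln\delta_c/\ln N$ eventually stays in a compact subinterval of $(0,1/2)$.

## 6 Conclusion

We have proved an MSF criterion for stable GS of nearly identical systems that holds for the nonlinear equations and uniformly in the size of the network. For nearly Ramanujan networks it is sharp and gives the tolerance $N^{-s_*+o(1)}$. The exponent comes from the $m$-dimensional master stability equation at complex coupling, even though all eigenvalues of the network are real. A decay as a power of $N$ is unavoidable at bounded degree.

The tolerance is a worst case over placements of the mismatch, initial points and times. Above it we prove that some node moves a fixed distance from the mean field, so that the expansion about a common trajectory fails. We do not claim that the node stays away, or that no functional relation can survive far from complete synchronization. The exact exponent for irregular networks and the tolerance for a typical random mismatch are not determined here.
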